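# A short proof of the global $W^{2,p}$ estimate for the linearized Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, at full strength, of the global $W^{2,p}$ estimates of Le and Nguyen. It starts from an exact $L^2$ identity for the affine-invariant Hessian. One blow-up argument and Vitali's lemma then raise the exponent, in the interior and at the boundary simultaneously. No earlier regularity estimate for the linearized equation is used, and no $W^{2,p}$ estimate for the Monge–Ampère equation is assumed.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded, uniformly convex domain with $C^3$ boundary. Fix $0<\lambda\le\Lambda$ and a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$. We consider densities $g$ satisfying
$$
\lambda\le g\le\Lambda,\qquad |g(x)-g(y)|\le\varepsilon+\omega(|x-y|)\quad\text{in }\Omega. \tag{$G_\varepsilon$}
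$$
For a convex function $\phi$, let $\Phi$ be the cofactor matrix of $D^2\phi$, and put $L_\phi u=\Phi^{ij}u_{ij}$.

**Theorem A.** *Let $1<p<q$ and $n<q<s<\infty$. There are $\varepsilon,C>0$, depending only on $n,\Omega,\lambda,\Lambda,\omega,p,q,s$, with the following property. Let $g$ satisfy $(G_\varepsilon)$, and let $\phi\in C(\overline\Omega)$ be the convex Aleksandrov solution of $\det D^2\phi=g$ with $\phi=0$ on $\partial\Omega$. Let $f\in L^q(\Omega)$ and $u_0\in W^{2,s}(\Omega)$. If $u\in C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ satisfies $L_\phi u=f$ a.e. and $u=u_0$ on $\partial\Omega$, then*
$$
\|u\|_{W^{2,p}(\Omega)}\le C\big(\|f\|_{L^q(\Omega)}+\|u_0\|_{W^{2,s}(\Omega)}\big).
$$

This contains both main theorems of Le and Nguyen [LN]. For their Theorem 1.1 ($g$ close to $1$), take $\lambda=\frac12$, $\Lambda=\frac32$, $\omega=0$, $u_0=0$ and $s=2q$. For their Theorem 1.2 ($g$ continuous), take $\omega$ to be the modulus of continuity of $g$.

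### Previous work

The $W^{2,p}$ estimates for $\phi$ itself are due to Caffarelli [C] in the interior and to Savin [S2] up to the boundary. For $L_\phi$, Caffarelli and Gutiérrez [CG] proved the Harnack inequality. Gutiérrez and Tournier [GTo] proved interior $W^{2,\delta}$ estimates, and Gutiérrez and Nguyen [GN] proved interior $W^{2,p}$ estimates.

The proof in [LN] uses all these results, Savin's boundary theory [S1], and the covering and maximal theorems of [LN2]. It then develops global Hölder estimates, power decay estimates, quantitative stability of cofactor matrices, an approximation lemma and several density estimates. Tang and Zhang [TZ] extended that scheme to densities of VMO type, which are not treated here. I know of no proof by a different method.

### What is new

Theorem A is due to Le and Nguyen. The proof is new, and so, to my knowledge, is the estimate on which it rests. Let $\mathcal C_\varepsilon$ be the set of convex $\phi\in C^2(\overline\Omega)$ that vanish on $\partial\Omega$ and for which $g=\det D^2\phi$ satisfies $(G_\varepsilon)$. For such $\phi$ put
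$$
Hu=(D^2\phi)^{-1/2}\,D^2u\,(D^2\phi)^{-1/2}.
$$
With $|\cdot|$ the Hilbert–Schmidt norm,
$$
\operatorname{tr}Hu=L_\phi u/g,\qquad |D^2u|\le|D^2\phi|\,|Hu|. \tag{1}
$$
Both $|Hu|$ and $\operatorname{tr}Hu$ are invariant under affine changes of variable. They are also unchanged if we add affine functions to $\phi$ and $u$, or multiply both by the same positive constant.

**Theorem B.** *Let $2\le q<\infty$. There are $\varepsilon,C>0$, depending only on $n,\Omega,\lambda,\Lambda,\omega,q$, such that*
$$
\|Hu\|_{L^q(\Omega)}\le C\|\operatorname{tr}Hu\|_{L^q(\Omega)}
$$
*for all $\phi\in\mathcal C_\varepsilon$ and all $u\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$.*

This a priori estimate loses no integrability and does not require $q>n$. The case $q=2$ is a short computation, and it replaces the whole linear theory listed above. The estimates needed for $D^2\phi$ are proved in Lemma 4.

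### Results used

Unless otherwise indicated, $c,C>0$ depend only on $n,\Omega,\lambda,\Lambda$. Thresholds for $\varepsilon$ may also depend on $\omega$, and may always be decreased. We write $y=(y',y_n)$, and $B_R$ for the Euclidean ball of radius $R$ centered at $0$. For $\phi\in\mathcal C_\varepsilon$ and $x\in\overline\Omega$, let
$$
\psi_x(y)=\phi(y)-\phi(x)-D\phi(x)\cdot(y-x),\qquad y\in\overline\Omega.
$$

Given $z\in\partial\Omega$, choose coordinates with $z=0$ and inner normal $e_n$. Then $\psi_z(y)=\phi(y)+by_n$, where $b=|D\phi(z)|$. Comparison with quadratic polynomials on an inscribed and a circumscribed ball tangent at $z$ gives $c\le b\le C$. Hence
$$
c|y|^2\le\psi_z(y)=by_n\le C|y|^2\qquad\text{on }\partial\Omega. \tag{2}
$$

Besides textbook facts on Sobolev spaces, Aleksandrov solutions and linear elliptic equations, we use four results. All concern only the nonlinear equation.

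**(F1) Interior sections** [G, Chapter 3]. Put $S_h=\{\psi_x<h\}-x$, and suppose $2h<\min_{\partial\Omega}\psi_x$. Then $(1+c)S_h\subset S_{2h}$, and $AB_{c\sqrt h}\subset S_h\subset AB_{C\sqrt h}$ for some linear map $A$ with $\det A=1$.

**(F2) Savin's localization theorem** ([S1]; see also [S2, §1]). In the coordinates above, (2) implies the following. For $h\le c$ there is a map $A_hy=(y'+\tau_hy_n,y_n)$, with $|\tau_h|\le C|\log h|$, such that
$$
\overline\Omega\cap A_hB_{c\sqrt h}\subset\{\psi_z<h\}\subset A_hB_{C\sqrt h}.
$$

**(F3) Liouville theorems.** Let $P$ be a convex Aleksandrov solution of $\det D^2P=\text{const}>0$. Then $P$ is a quadratic polynomial in either of these cases:

- $P$ is defined on $\mathbb R^n$ (Jörgens, Calabi, Pogorelov, Caffarelli; see [CL]).
- $P\in C(\overline{\mathbb R^n_+})$, the function $P(y',0)$ is a positive definite quadratic form, and $P=O(|y|^{5/2})$ at infinity (Savin [S3, Theorem 1.2 and the remark following it, case $\alpha=0$]).

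**(F4) Classical solvability** [TW]. If $g$ is smooth and positive on $\overline\Omega$, the convex solution with zero boundary values belongs to $C^{2,\alpha}(\overline\Omega)$. This is used only qualitatively, in the final approximation.

## 2. The $L^2$ identity

**Lemma 1.** *Let $\phi\in\mathcal C_\varepsilon$, for any $\varepsilon$, and let $u\in C^2(\overline\Omega)$ vanish on $\partial\Omega$. Let $\nu$ be the outer normal and $K$ the Gauss curvature of $\partial\Omega$. Then*
$$
\int_\Omega|Hu|^2g+(n-1)\int_{\partial\Omega}K\phi_\nu^{n-2}u_\nu^2=\int_\Omega(\operatorname{tr}Hu)^2g .
$$
*In particular, $\|Hu\|_{L^2}\le(\Lambda/\lambda)^{1/2}\|\operatorname{tr}Hu\|_{L^2}$.*

*Proof.* The cofactor matrix of a Hessian is divergence free. Therefore
$$
n\int_\Omega\det D^2w=\int_{\partial\Omega}\operatorname{cof}(D^2w)Dw\cdot\nu
$$
for smooth $w$, and by approximation for $w\in C^2(\overline\Omega)$. If $w=0$ on $\partial\Omega$, then $Dw=w_\nu\nu$ there, and the tangential block of $D^2w$ is $w_\nu$ times the second fundamental form. So the right side equals $\int_{\partial\Omega}Kw_\nu^n$. Taking $w=\phi+tu$ gives
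$$
n\int_\Omega g\det(I+tHu)=\int_{\partial\Omega}K(\phi_\nu+tu_\nu)^n .
$$
Compare the coefficients of $t^2$. The coefficient in $\det(I+tHu)$ is $\frac12\big((\operatorname{tr}Hu)^2-|Hu|^2\big)$, which gives the identity. The inequality follows because $K>0$ and $\phi_\nu>0$. ∎

This is an affine-invariant version of the Miranda–Talenti identity for the Laplacian [Ta]. It is also a real analogue of the familiar identity $\int|\partial\bar\partial u|^2=\int(\Delta u)^2$ on a closed Kähler manifold.

## 3. Blow-ups of the potential are quadratic

Call $(\phi_k,x_k,r_k)$ a *blow-up sequence* if $\phi_k\in\mathcal C_{\varepsilon_k}$, $x_k\in\overline\Omega$ and $0<r_k\le\varepsilon_k\to0$.

**Lemma 2.** *Along a subsequence of any blow-up sequence, there are affine functions $\ell_k$, affine maps $T_k$ with*
$$
T_k0=x_k,\qquad \Lambda^{-1/2}r_k^n\le|\det DT_k|\le\lambda^{-1/2}r_k^n,
$$
*and $a\in[0,\infty]$ such that $\Omega_k=T_k^{-1}\Omega$ and $\tilde\phi_k=r_k^{-2}\phi_k\circ T_k-\ell_k$ satisfy the following for every $R$.*

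*(a) $B_R\cap\{y_n>-a+o(1)\}\subset B_R\cap\Omega_k\subset\{y_n>-a-o(1)\}$. For $a=\infty$ this means that $B_R\subset\Omega_k$ for large $k$.*

*(b) $\tilde\phi_k\to|y|^2/2$ and $\det D^2\tilde\phi_k\to1$, uniformly on $B_R\cap\overline{\Omega}_k$.*

*(c) $D^2\tilde\phi_k\to I$ in measure on $B_R\cap\Omega_k$.*

*Proof.* We pass to subsequences freely and mostly omit the index $k$. Assume $g(x)\to g_0\in[\lambda,\Lambda]$.

We first use preliminary maps $T$ for which $|\det DT|=r^n$, $DT\to0$, and $T^{-1}x$ is bounded. For such maps, $(G_{\varepsilon_k})$ gives $\det D^2\tilde\phi=g\circ T\to g_0$ uniformly on bounded sets. So any locally uniform limit $P$ of $\tilde\phi$ solves $\det D^2P=g_0$. We will show that $\Omega_k$ tends to $\mathbb R^n$ or $\mathbb R^n_+$, and that $\tilde\phi$ converges uniformly on bounded sets to a quadratic polynomial $P$. Statements (a) and (b) then follow by moving $T^{-1}x$ to the origin, making a fixed linear change of variables with Jacobian $g_0^{-1/2}$, and subtracting an affine function.

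Let $\bar h=\min_{\partial\Omega}\psi_x$.

**Case 1: $\bar h/r^2\to\infty$.** Take $Ty=x+rAy$, with $A$ given by (F1) for $h=r^2$, and put $\tilde\phi=r^{-2}\psi_x\circ T$. For each $j$ and all large $k$, (F1) shows that $\Omega_k$ contains $B_{c(1+c)^j}$ and that $0\le\tilde\phi\le2^j$ on this ball. Since $\Omega$ is bounded, $DT\to0$. A subsequence of $\tilde\phi$ converges locally uniformly on $\mathbb R^n$, and the limit is quadratic by (F3).

**Case 2: $\bar h/r^2$ is bounded.** Choose $z\in\partial\Omega$ with $\psi_x(z)=\bar h$, and use the coordinates of (2) at $z$. Following [S1], take $T=rA_{r^2}$ and $\tilde\phi=r^{-2}\psi_z\circ T$. Then $|DT|\le Cr|\log r|\to0$.

*The domain and the boundary values.* If $|y|\le R$, then $|\sqrt hA_hy|\le CR\sqrt h|\log h|$. Since $\Omega$ has an interior tangent ball at $0$,
$$
\sqrt hA_hy\in\Omega\quad\text{whenever } |y|\le R \text{ and } y_n>CR^2\sqrt h\log^2h. \tag{3}
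$$
So $\Omega_k\to\mathbb R^n_+$ in the sense of (a). On $\partial\Omega_k\cap B_R$ we have $y_n=O(r\log^2r)$, and hence $(Ty)'=r(y'+o(1))$. By (2) and the Taylor expansion of $\partial\Omega$, along a subsequence,
$$
\tilde\phi(y)=r^{-2}b\,(Ty)_n=\kappa(y')+o(1)\qquad\text{on }\partial\Omega_k\cap B_R, \tag{4}
$$
where $\kappa$ is a positive definite quadratic form.

*Growth.* For small $h$, (3) and (F2) show that the point $\frac c2\sqrt hA_he_n$ lies in $\{\psi_z<h\}$, hence in $A_{4h}B_{2C\sqrt h}$. Thus $|\tau_{4h}-\tau_h|\le C$. Applying (F2) with $h=4^jr^2$, we obtain, for each $j\ge1$ and all large $k$,
$$
\overline\Omega_k\cap B_{c2^j/j}\subset\{\tilde\phi<4^j\}\subset B_{Cj2^j}. \tag{5}
$$
By convexity and $\tilde\phi(0)=0$, it follows that $\tilde\phi(y)\ge\frac{2^j}{Cj}|y|$ when $|y|\ge Cj2^j$. Consequently,
$$
\text{for each $N$, the sets $\{\tilde\phi\le N(1+|y|)\}$ are bounded uniformly in $k$.} \tag{6}
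$$

*Tangent planes.* Let $w$ be either $x$ or a point of $\partial\Omega\cap T(B_R)$. The tangent plane of $\tilde\phi$ at $T^{-1}w$ is
$$
l(y)=\alpha+\beta\cdot y'+\mu y_n,\qquad\alpha=-r^{-2}\psi_w(0),\qquad\beta=r^{-1}(D\phi(w))'.
$$
If $w=x$, then $\alpha=-\bar h/r^2$, and $\beta=0$ because $0$ minimizes $\psi_x$ on $\partial\Omega$. In the other case $|w|=O(r)$. Then $\alpha=O(1)$ by (2) at $w$, and $\beta=O(1)$ because $D\phi(w)$ is bounded and normal to $\partial\Omega$.

In both cases $\mu$ is bounded above, since $l(e_n)\le\tilde\phi(e_n)\le C$. By (6), the set
$$
\Sigma=\{\tilde\phi<l+1\}=T^{-1}\{\psi_w<r^2\}
$$
is bounded uniformly in $k$ and $w$. In particular, $T^{-1}x$ is bounded.

If $w\in\partial\Omega$, then $|\Sigma|\ge c$ by (F2) and (3) at $w$. On $\Sigma$ we have $y_n\ge0$ and $-\mu y_n\le O(1)$, because $\tilde\phi\ge0$. So $\mu$ is also bounded below. Thus $D\tilde\phi$ is uniformly bounded on $\partial\Omega_k\cap B_R$.

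*The limit.* Directional derivatives of a convex function increase along lines. Following a unit segment until it ends or meets $\partial\Omega_k$, we deduce from (5) and the last bound that $D\tilde\phi$ is uniformly bounded on $\overline\Omega_k\cap B_R$, for every $R$. So a subsequence of $\tilde\phi$ converges, uniformly on bounded sets, to some $P\in C(\overline{\mathbb R^n_+})$. By (4) and (5), $P(y',0)=\kappa(y')$ and $P=O(|y|^{5/2})$. By (F3), $P$ is quadratic.

**Proof of (c).** Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $D^2\tilde\phi_k$, and let $0\le\eta\in C_c^\infty(\{y_n>-a\})$. By (b),
$$
\int\eta\sum_i(\mu_i-1-\log\mu_i)=\int\Big(\tilde\phi_k-\frac{|y|^2}2\Big)\Delta\eta-\int\eta\log\det D^2\tilde\phi_k\longrightarrow0 .
$$
The function $\mu-1-\log\mu$ is nonnegative, and is bounded away from $0$ outside any neighborhood of $1$. Together with (a), this proves (c). ∎

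### Balls adapted to $\phi$

For $x,y\in\overline\Omega$ define
$$
d(x,y)^2=4\Big(\phi(x)+\phi(y)-2\phi\big(\tfrac{x+y}2\big)\Big),\qquad Q(x,r)=\{y\in\overline\Omega:d(x,y)<r\}.
$$
The function $d$ is symmetric, and $d(x,\cdot)$ increases along rays from $x$. For the potential $|y|^2/2$ it is the Euclidean distance. So Lemma 2(b) gives, for fixed $t>0$ and bounded $y\in\overline\Omega_k$,
$$
\overline\Omega_k\cap B_{t-o(1)}(y)\subset T_k^{-1}Q(T_ky,tr_k)\subset B_{t+o(1)}(y). \tag{7}
$$
For a vector $e\ne0$, let $\phi_{ee}=D^2\phi\,e\cdot e$, and let $m_e(x,r)$ be the least median of $\phi_{ee}$ on $Q(x,r)$.

**Corollary 3.** *For each $\delta>0$ there is $\varepsilon>0$ such that the following hold for all $\phi\in\mathcal C_\varepsilon$, $x,y\in\overline\Omega$, $0<r\le\varepsilon$ and $e\neq0$.*

*(i) $cr^n\le|Q(x,r)|\le Cr^n$, with $c,C$ independent of $\delta$.*

*(ii) If $Q(y,r)$ meets $Q(x,r)$, then $Q(y,r)\subset Q(x,4r)$.*

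*(iii) $|Q(x,4r)\cap\{\phi_{ee}>2m_e(x,r)\}|\le\delta r^n$.*

*Proof.* Otherwise there is a blow-up sequence of counterexamples. Apply Lemma 2 to it. For large $k$, (i) follows from (a) and (7). In (ii), the symmetry of $d$ and (7) give $T_k^{-1}Q(y,r_k)\subset B_{3+o(1)}$, which suffices. For (iii), normalize $e$ so that $\xi=r_k(DT_k)^{-1}e$ is a unit vector. Then $(\phi_k)_{ee}\circ T_k=(\tilde\phi_k)_{\xi\xi}\to1$ in measure by (c). So the median tends to $1$, and (iii) holds for large $k$. This is a contradiction. ∎

Properties (i) and (ii) give **Vitali's lemma**. Any family of balls $Q$ with radii in $\{4^{-j}r:j\ge0\}$, where $r\le\varepsilon$, has a countable disjoint subfamily $Q(x_i,r_i)$ such that the balls $Q(x_i,4r_i)$ cover the whole family. To obtain it, select disjoint balls greedily in order of decreasing radius.

## 4. Integrability of $D^2\phi$

The next proof is the John–Nirenberg argument in its version for medians, due to John and Strömberg [St].

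**Lemma 4.** *For each $t\ge1$ there are $\varepsilon,C_t>0$ such that, for all $\phi\in\mathcal C_\varepsilon$, $x\in\overline\Omega$, $0<r\le\varepsilon$ and $e\ne0$,*
$$
\int_{Q(x,r)}\phi_{ee}^t\le C_t\,r^n\,m_e(x,r)^t. \tag{8}
$$
*Moreover, $\|D^2\phi\|_{L^t(\Omega)}\le C(n,\Omega,\lambda,\Lambda,\omega,t)$.*

*Proof.* Let $\delta$ be small, and take $\varepsilon$ from Corollary 3. For a fixed $\phi$, let $N$ be the best constant in (8). It is finite because $D^2\phi$ is continuous and positive definite on $\overline\Omega$.

Fix $x,r,e$, and scale $e$ so that $m_e(x,r)=1$. The set $E=Q(x,4r)\cap\{\phi_{ee}>2\}$ has measure at most $\delta r^n$. For $y\in E\cap Q(x,r)$, consider the radii $\rho=4^{-j}r$, $j\ge0$. By (ii), $Q(y,\rho)\subset Q(x,4r)$. So if $m_e(y,\rho)>2$, at least half of $Q(y,\rho)$ lies in $E$.

For small $\delta$, the inequality $m_e(y,\rho)>2$ therefore fails at $\rho=r$. By continuity, it holds for small $\rho$. Let $\rho_y\le r/4$ be the largest radius for which it holds. Vitali's lemma gives disjoint balls $Q(y_i,\rho_i)$ such that the $Q(y_i,4\rho_i)$ cover $E\cap Q(x,r)$, and
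$$
\sum_i\rho_i^n\le C|E|\le C\delta r^n,\qquad m_e(y_i,4\rho_i)\le2 .
$$
Hence
$$
\int_{Q(x,r)}\phi_{ee}^t\le2^t|Q(x,r)|+2^tN\sum_i(4\rho_i)^n\le C2^t(1+\delta N)r^n .
$$
So $N\le C2^t(1+\delta N)$. Choosing $\delta$ with $C2^t\delta\le\frac12$ proves (8).

By Vitali's lemma, at most $C\varepsilon^{-n}$ balls $Q(x,\varepsilon)$ cover $\Omega$. For $|e|=1$,
$$
m_e(x,\varepsilon)\le C\varepsilon^{-n}\int_\Omega\Delta\phi=C\varepsilon^{-n}\int_{\partial\Omega}|D\phi|\le C\varepsilon^{-n}.
$$
Summing (8) over these balls and the coordinate directions gives the global bound. ∎

## 5. Proof of Theorem B

We use Caffarelli's perturbation method in an $L^2$ form, as in [CP] and [W].

**Lemma 5.** *There is $M=M(n,\Lambda)\ge1$ such that for every $\delta>0$ there is $\varepsilon>0$ with the following property. Let $\phi\in\mathcal C_\varepsilon$, let $u\in C^2(\overline\Omega)$ vanish on $\partial\Omega$, and put*
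$$
F=|Hu|^2+\varepsilon^{-1}(\operatorname{tr}Hu)^2 .
$$
*Then, for all $x\in\overline\Omega$, $0<r\le\varepsilon$ and $t>0$,*
$$
\int_{Q(x,4r)}F\le tr^n\quad\Longrightarrow\quad\big|Q(x,r)\cap\{|Hu|^2>Mt\}\big|\le\delta r^n .
$$

*Proof.* By homogeneity, take $t=1$. The constant $M$ is fixed at the end of the proof. Suppose the claim fails for some $\delta$. Then there are counterexamples $u_k$ along a blow-up sequence, to which we apply Lemma 2. Put
$$
U_k=B_3\cap\Omega_k,\qquad U=B_3\cap\{y_n>-a\},\qquad\Psi_k=(D^2\tilde\phi_k)^{-1}.
$$
Let $H_k$ be the operator $H$ associated with $\tilde\phi_k$. Let $v_k$ be $r_k^{-2}u_k\circ T_k$ minus an affine function, chosen so that $v_k$ and $Dv_k$ have mean zero on $U_k$. By (7) and affine invariance,
$$
\int_{U_k}|H_kv_k|^2\le\Lambda^{1/2},\qquad\int_{U_k}(\operatorname{tr}H_kv_k)^2\to0, \tag{9}
$$
while
$$
\big|U_k\cap B_{3/2}\cap\{|H_kv_k|^2>M\}\big|\ge\lambda^{1/2}\delta. \tag{10}
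$$

**Step 1: a harmonic limit.** Apply (8) on $Q(x_k,4r_k)$, with exponent $3n^2$ and $e=r_k^{-1}(DT_k)e_i$. The medians tend to $1$ by Lemma 2(c), so $D^2\tilde\phi_k$ is bounded in $L^{3n^2}(U_k)$. Since $|\Psi_k|\le C|D^2\tilde\phi_k|^{n-1}$ and $\Psi_k\to I$ in measure,
$$
\|\Psi_k-I\|_{L^{3n}(U_k)}\to0. \tag{11}
$$

Define $\sigma,\sigma'$ by $\frac1\sigma=\frac12+\frac1{3n}$ and $\frac1{\sigma'}=\frac12-\frac1{3n}$. By (1), (9) and Hölder's inequality, $D^2v_k$ is bounded in $L^\sigma(U_k)$. The sets $U_k$ are convex and satisfy $B_{1/2}(e_n)\subset U_k\subset B_3$, so their Poincaré and extension constants are uniform. Thus the $v_k$ extend to a bounded sequence in $W^{2,\sigma}(\mathbb R^n)$.

Since $\frac1\sigma-\frac1{\sigma'}<\frac1n$, a subsequence converges to some $v$, weakly in $W^{2,\sigma}$ and strongly in $W^{1,\sigma'}_{\rm loc}$. By (9) and (11),
$$
\Delta v_k=\operatorname{tr}H_kv_k-(\Psi_k-I):D^2v_k
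$$
tends to $0$ in $L^1(U_k)$. Hence $v$ is harmonic in $U$.

**Step 2: the Hessians converge.** Let $\eta\in C_c^\infty(U)$ and $w_k=v_k-v$. Then
$$
\operatorname{tr}H_k(\eta w_k)=\eta\operatorname{tr}H_kv_k-\eta(\Psi_k-I):D^2v+2\Psi_kD\eta\cdot Dw_k+w_k\,\Psi_k:D^2\eta .
$$
Each term tends to $0$ in $L^2$, by (9), (11) and the convergence in $W^{1,\sigma'}_{\rm loc}$. By Lemma 1 and affine invariance, $H_k(\eta w_k)\to0$ in $L^2$. Also $H_kv\to D^2v$ in $L^2_{\rm loc}(U)$ by (11). Therefore
$$
H_kv_k\to D^2v\ \text{ in }L^2_{\rm loc}(U),\qquad\int_U|D^2v|^2\le\Lambda^{1/2}. \tag{12}
$$

**Step 3: the limit has a bounded Hessian.** We claim that
$$
\sup_{U\cap B_{3/2}}|D^2v|^2\le C_n\int_U|D^2v|^2. \tag{13}
$$
If $a\ge2$, this follows from the mean value property. Suppose $a<2$.

Let $\Gamma$ be a disc compactly contained in $\{y':|y'|^2<9-a^2\}$. By convexity and Lemma 2(a), the lower boundary of $\Omega_k$ over $\Gamma$ is a graph $y_n=\gamma_k(y')$, with $\gamma_k\to-a$ uniformly. Integrating along vertical segments and using the strong $W^{1,1}_{\rm loc}$ convergence, we get
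$$
v_k(\cdot,\gamma_k)\to v(\cdot,-a)\quad\text{in }L^1(\Gamma).
$$

The restrictions of affine functions to this graph form a space $V_k$ of dimension at most $n+1$. Since $u_k=\phi_k=0$ on $\partial\Omega$, both $v_k(\cdot,\gamma_k)$ and $\tilde\phi_k(\cdot,\gamma_k)$ belong to $V_k$. The $n+1$ elements
$$
1,\ y_1,\ \dots,\ y_{n-1},\ \tilde\phi_k(\cdot,\gamma_k)
$$
converge uniformly to the linearly independent polynomials $1,y_1,\dots,y_{n-1},\frac12(|y'|^2+a^2)$. So they form a basis of $V_k$ for large $k$, and the coefficients of $v_k(\cdot,\gamma_k)$ in this basis stay bounded. As $\Gamma$ was arbitrary, the trace of $v$ on the flat part of $\partial U$ is a polynomial $p_0(y')$ of degree at most two.

To prove (13), subtract an affine function from $v$ so that $\|v\|_{W^{2,2}(U)}\le C_n\|D^2v\|_{L^2(U)}$. The flat part of $\partial U$ has radius at least $\sqrt5$. So the trace inequality bounds the coefficients of $p_0$ by $C_n\|D^2v\|_{L^2(U)}$. The function
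$$
v-p_0(y')+\tfrac12(\Delta p_0)(y_n+a)^2
$$
is harmonic in $U$ and vanishes on the flat part. Because $a\ge0$, its odd reflection is harmonic in a set containing $B_3$. The interior estimate for harmonic functions now gives (13).

**Conclusion.** Take $M=C_n\Lambda^{1/2}+1$, with $C_n$ from (13). By (12), (13) and Lemma 2(a), the measure in (10) tends to zero. This is a contradiction. ∎

*Proof of Theorem B.* By Lemma 1 we may assume $q>2$. Let $\delta$ be small, and let $\varepsilon$ be admissible in Corollary 3 and Lemma 5. We estimate level sets directly, without maximal functions, in the manner of [AM]. Let
$$
t>t_0:=\delta^{-1}(4/\varepsilon)^n\|Hu\|_{L^2}^2,\qquad E_t=\{|Hu|^2>Mt\}.
$$
Then $|E_t|\le\delta(\varepsilon/4)^n$.

For $x\in E_t$, let $r_x$ be the largest radius of the form $r=4^{-j}\varepsilon$, $j\ge0$, for which
$$
|E_t\cap Q(x,r)|>\delta r^n .
$$
It exists by Corollary 3(i), since $E_t$ is relatively open and $\delta$ is small. Moreover $r_x\le\varepsilon/16$.

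By Lemma 5, $\int_{Q(x,4r_x)}F>tr_x^n$. For $c$ small, the set $\{F\le ct\}$ contributes at most $\frac12tr_x^n$ to this integral. Hence
$$
r_x^n\le\frac2t\int_{Q(x,4r_x)\cap\{F>ct\}}F .
$$
By Vitali's lemma, choose disjoint balls $Q(x_i,4r_{x_i})$ such that the $Q(x_i,16r_{x_i})$ cover $E_t$. The maximality of $r_{x_i}$ gives
$$
|E_t|\le\delta\sum_i(16r_{x_i})^n\le\frac{C\delta}t\int_{\{F>ct\}}F .
$$
Multiply by $t^{q/2-1}$ and integrate over $t>t_0$. For $t\le t_0$, use $|E_t|\le|\Omega|$. Since $q>2$, we obtain
$$
\int_\Omega|Hu|^q\le C_qt_0^{q/2}+C_q\delta\int_\Omega\Big(|Hu|^q+\varepsilon^{-q/2}|\operatorname{tr}Hu|^q\Big),
$$
with $C_q$ independent of $\delta$ and $\varepsilon$. Fix $\delta$ so that $C_q\delta\le\frac12$, and absorb the term in $|Hu|^q$, which is finite. Finally, Lemma 1 bounds $t_0$ by a constant times $\|\operatorname{tr}Hu\|_{L^q}^2$. ∎

## 6. Proof of Theorem A

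We may assume $n<p<q$. Put
$$
t=\max\Big\{2n,\ \frac{pq}{q-p},\ \frac{(n-1)qs}{s-q}\Big\}.
$$
Let $\varepsilon$ be admissible in Theorem B, and in Lemma 4 for this $t$. Constants may now depend on all the parameters in Theorem A.

**Smoothing the potential.** Fix $0\le\eta\in C_c^\infty(\Omega)$ with $\int\eta=1$, and let
$$
g_j(x)=\int g\big((1-\tfrac1j)x+\tfrac1jz\big)\eta(z)\,dz .
$$
These functions are smooth on $\overline\Omega$, satisfy $(G_\varepsilon)$, and converge to $g$ in $L^1$. By (F4), the corresponding solutions $\phi_j$ belong to $\mathcal C_\varepsilon\cap C^{2,\alpha}(\overline\Omega)$.

By the stability of Aleksandrov solutions, $\phi_j\to\phi$ uniformly. By Lemma 4, the $\phi_j$ are bounded in $W^{2,t}(\Omega)$, so $\|\phi\|_{W^{2,t}}\le C$. By the weak continuity of minors, $\Phi_j\rightharpoonup\Phi$ in $L^2$ and $\det D^2\phi=g$ a.e. In particular, $\Phi$ is divergence free.

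**Boundary data.** Hölder's inequality gives $\|L_\phi u_0\|_{L^q}\le C\|u_0\|_{W^{2,s}}$. Replacing $u$ by $u-u_0$, we may assume $u_0=0$.

**The estimate.** Take $f_j\in C^\infty(\overline\Omega)$ with $f_j\to f$ in $L^q$. By [GT, Theorem 6.14], there is $u_j\in C^2(\overline\Omega)$ with $L_{\phi_j}u_j=f_j$ and $u_j=0$ on $\partial\Omega$. By Poincaré's inequality, (1), Lemma 4 and Theorem B,
$$
\|u_j\|_{W^{2,p}}\le C\|D^2u_j\|_{L^p}\le C\|D^2\phi_j\|_{L^t}\|Hu_j\|_{L^q}\le C\|f_j\|_{L^q},
$$
where $H$ is taken with respect to $\phi_j$. A subsequence converges weakly in $W^{2,p}$, and strongly in $C^1(\overline\Omega)$, to a function $\bar u$. This function vanishes on $\partial\Omega$ and satisfies $\|\bar u\|_{W^{2,p}}\le C\|f\|_{L^q}$.

Passing to the limit in $\operatorname{div}(\Phi_jDu_j)=f_j$ gives $\operatorname{div}(\Phi D\bar u)=f$, that is, $L_\phi\bar u=f$ a.e. The Aleksandrov maximum principle [GT, Theorem 9.1] does not require uniform ellipticity. Applied to $\pm(u-\bar u)\in C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$, it gives $u=\bar u$. ∎
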